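\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CU}{C_{\mathrm{UL}}}
\newcommand{\CD}{C_{\mathrm{DL}}}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Isolated-Cluster Rates, Nested Precoding, and Finite-SNR Capacity of Dense Networks with Bounded Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When base stations cooperate in clusters of bounded size, almost all interference in a dense network comes from outside the cluster. Ergodic interference alignment removes it at any signal-to-noise ratio (SNR), but uses half of the time to do so. We show that this factor one half is not fundamental. We consider $K$ users and $K$ base stations with perfect channel knowledge, where messages may be split and each part is handled by at most $t$ base stations.

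We prove: 1) Under any i.i.d.\ circularly symmetric fading and at every SNR $P$, both the uplink and the downlink achieve a fraction $1-O(\sqrt{\ln t/t}+t/K)$ of the rate of an isolated $t\times t$ cluster; 2) Under phase fading, the uplink capacity per user is $\ln(1+tP)$, up to a factor $1-5/\sqrt t$ and an additive term that tends to one nat as $t$ and $K/t$ grow; and 3) A multiplicative loss of order $1/t$ is unavoidable at high SNR. At any fixed SNR, the uplink capacity is thus $\ln t+O(1)$ uniformly in the network size, whereas known schemes give $\frac12\ln t+O(1)$. The strategy codes across channel states so that each cluster is disturbed only by its own subclusters in the uplink, and only by its superclusters in the downlink. In both cases the cluster can reproduce the interference and remove it.
\end{abstract}

\section{Introduction}

\IEEEPARstart{B}{ase} stations that process all signals jointly turn a cellular network into one large multi-antenna system without inter-cell interference \cite{Gesbert}. In a large network, only a bounded number $t$ of base stations can be involved in any given piece of data. The remaining links then create out-of-cluster interference, whose power grows with both the transmit power and the network density. If it is treated as noise, the spectral efficiency saturates \cite{Lozano}.

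With perfect channel state information (CSI), saturation is avoided by interference alignment \cite{CJ}. Its ergodic version \cite{Nazer} works at every signal-to-noise ratio (SNR) $P$. Under phase fading with equal link strengths it gives each user the rate $\frac12\ln(1+2P)$, which is optimal when each user has one fixed receiver \cite{Jafar}. The same method separates disjoint clusters. It then gives at most $\frac12\ln(1+2tP)$, so the clusters improve the array gain while the factor one half remains.

Whether bounded cooperation can remove this factor has been studied mainly through the pre-log, or degrees of freedom. Clusters of consecutive nodes give a gain that vanishes per user as the number of users $K$ grows \cite{Annapureddy}. For unsplit messages and two transmitters per message, no choice of clusters does better, and the question was left open for larger clusters \cite{ElGamal}. Messages that are split over many different clusters arise in cooperative X networks and in networks with transmitter caches \cite{MAN,Naderializadeh,Xu,Sengupta,Girgis}. To our knowledge, the published schemes for these models have a pre-log of at most $\frac12+o(1)$ per user when $t$ is fixed and $K\to\infty$, while the known upper bounds approach one as $t$ grows. Moreover, a pre-log says nothing about a given SNR, since the neglected terms may depend arbitrarily on $K$ \cite{Jafar}.

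This paper treats split messages directly at finite SNR, with bounds that are uniform in $K$. Our contributions are the following:

\begin{itemize}
\item We construct a strategy in which the interference follows the inclusion order of the clusters. Successive decoding then removes all out-of-cluster interference in the uplink. By duality, dirty paper coding gives the same rates in the downlink (Theorem~\ref{th_rate}).

\item We show that out-of-cluster interference is asymptotically free. At every SNR, the rate of an isolated $t\times t$ cluster is achieved up to a factor that tends to one as $t$ and $K/t$ grow (Theorem~\ref{th_isolated}).

\item Under phase fading, we give an uplink converse that holds for all codes. It determines the capacity per user as $\ln(1+tP)$ within a constant gap and a factor $1-5/\sqrt t$ (Theorem~\ref{th_capacity}). Some multiplicative loss is necessary (Theorem~\ref{th_prelog}).
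\end{itemize}

\textbf{Notation:} Rates are in nats. We write $[K]=\{1,\ldots,K\}$ and $x^+=\max(x,0)$. The symbols $(\cdot)^T$ and $(\cdot)^H$ denote transposition and conjugate transposition, $\vect e_j$ is the $j$th unit vector, and $1\{\cdot\}$ is an indicator.

\section{Dense Network Model}

There are $K$ base stations $\mathrm{BS}_j$ and $K$ users $\mathrm{MS}_k$, all with one antenna. In each time slot, the uplink and the downlink are
\begin{equation}
y_j=\sum_{k=1}^K H_{jk}x_k+z_j,\qquad y_k=\sum_{j=1}^K H_{jk}x_j+z_k,
\end{equation}
respectively. The noise is i.i.d.\ $\mathcal{CN}(0,1)$. The coefficients $H_{jk}$ are i.i.d.\ over links and slots, circularly symmetric, and almost surely nonzero, with $\E|H_{jk}|^2=1$. This includes Rayleigh fading. By \emph{phase fading} we mean $|H_{jk}|=1$, as in \cite{Jafar}.

Every node knows the current matrix $\vect H$. Each transmitter has power at most $P$, in expectation and averaged over the codeword. The nodes may share randomness that is independent of the messages, the fading, and the noise. Our converses remain valid if all channel matrices are known in advance.

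\begin{definition}
\emph{Cooperation of order $t$}, where $1\le t\le K$, means that the message of $\mathrm{MS}_k$ consists of independent uniform parts $W_{k,\mathcal T}$, indexed by the nonempty clusters $\mathcal T\subseteq[K]$ with $|\mathcal T|\le t$, such that
\begin{itemize}
\item In the uplink, $W_{k,\mathcal T}$ is decoded from the signals received by the base stations in $\mathcal T$;
\item In the downlink, $W_{k,\mathcal T}$ is known only to the base stations in $\mathcal T$.
\end{itemize}
\end{definition}

The rates of the parts are design variables. No other cooperation is allowed. In particular, an uplink cluster cannot obtain messages decoded elsewhere.

\subsection{Examples: Three Familiar Networks}

\subsubsection{X Network} For $t=1$, each user exchanges a separate message with each base station \cite{CJX}.

\subsubsection{Disjoint Clusters} If the users and base stations are partitioned into groups of size $t$, and only one part of each message is used, we obtain conventional clustered processing.

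\subsubsection{Transmitter Caches} Suppose that the rate of $W_{k,\mathcal T}$ depends only on $|\mathcal T|$, as it does in our strategy. All files in a library can then be split in the same way before the requests are known. Each base station stores at most a fraction $t/K$ of the library, which gives the downlink model of \cite{MAN}.

\section{Problem Formulation}

A rate $R$ is achievable if there are codes of growing length and vanishing error probability in which the parts of every user have total rate at least $R$. The suprema of the achievable rates are denoted $\CU$ and $\CD$. They depend on $K$, $t$, and $P$, and our goal is to characterize them uniformly in $K$.

As a benchmark, we use a cluster that has no neighbors. Let $\vect G$ be an $l\times s$ matrix with i.i.d.\ entries from the fading distribution, and define
\begin{equation}
F(l,s)=\E\ln\det(\vect I+P\vect G\vect G^H),\qquad c_r=\frac{F(r,r)}{r},
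\end{equation}
with $F(l,s)=0$ if $ls=0$. Thus, $c_r$ is the rate per user of an isolated $r\times r$ uplink with constant powers and joint decoding. Clusters of slightly different dimensions will occur, and the following lemma compares them with the benchmark.

\begin{lemma}\label{lem_concave}
For integers $l\ge0$, $r\ge 1$, and $0\le s\le r$, we have $F(l,s)\ge s\,c_r\min(1,l/r)$.
\end{lemma}
\begin{IEEEproof}
With $\vect h$ an independent extra column,
\begin{equation*}
F(l,s+1)-F(l,s)=\E\ln\big(1+P\vect h^H(\vect I+P\vect G\vect G^H)^{-1}\vect h\big).
\end{equation*}
This is nonnegative and nonincreasing in $s$. Since $F(l,s)=F(s,l)$, the function $F$ is nondecreasing and concave in each argument. Hence $F(l,s)\ge\frac sr F(l,r)\ge\frac sr\min(1,\frac lr)F(r,r)$.
\end{IEEEproof}

\section{A Strategy Based on Nested Clusters}

The strategy has three ingredients:
\begin{itemize}
\item Matching of time slots, which turns each link into a shift;
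\item Uplink decoding from small clusters to large ones;
\item Downlink encoding from large clusters to small ones.
\end{itemize}

Fix an integer $m\ge1$. Divide the users into groups $\mathcal G_g$, $g\in\mathbb Z_m$, of sizes $s_g$, and let $g(k)$ be the group of $\mathrm{MS}_k$.

\subsection{Step 1: Matching of Time Slots}

Let $\zeta=e^{2\pi\mathrm i/m}$. For a matrix $\hat{\vect H}$ without zero entries and for $\vect a\in\mathbb Z_m^K$, define
\begin{equation}\label{eq_orbit}
\hat H^{(\vect a)}_{jk}=\hat H_{jk}\,\zeta^{a_jg(k)} .
\end{equation}
An \emph{ideal block with base $\hat{\vect H}$} consists of $m^K$ slots, one for each $\vect a$, whose channel matrices are $\hat{\vect H}^{(\vect a)}$. The map \eqref{eq_orbit} preserves the fading distribution. Almost all slots can therefore be sorted into blocks that are arbitrarily close to ideal. We first analyze ideal blocks, and account for the approximation in Appendix~\ref{app_rate}.

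Each node applies a discrete Fourier transform over its own signals in the block. The transformed signals are indexed by \emph{positions} in $\mathbb Z_m^K$.

\begin{lemma}\label{lem_shift}
By unitary transforms at the individual nodes, an ideal uplink block and an ideal downlink block become
\begin{align}
v_j[\vect c]&=\sum_{k}\hat H_{jk}\,u_k[\vect c+g(k)\vect e_j]+z_j[\vect c],\label{eq_ul}\\
r_k[\boldsymbol\xi]&=\sum_{j}\hat H_{jk}\,w_j[\boldsymbol\xi-g(k)\vect e_j]+z_k[\boldsymbol\xi],\label{eq_dl}
\end{align}
respectively. Here $u_k$ and $w_j$ are the inputs, and the noise is i.i.d.\ $\mathcal{CN}(0,1)$.
\end{lemma}
\begin{IEEEproof}
In the uplink, set
\begin{align*}
x_k(\vect a)&=m^{-K/2}\sum_{\boldsymbol\xi}\zeta^{-\vect a\cdot\boldsymbol\xi}u_k[\boldsymbol\xi],\\
v_j[\vect c]&=m^{-K/2}\sum_{\vect a}\zeta^{\vect a\cdot\vect c}y_j(\vect a).
\end{align*}
The average of $\zeta^{\vect a\cdot(\vect c+g(k)\vect e_j-\boldsymbol\xi)}$ over $\vect a$ is one if $\boldsymbol\xi=\vect c+g(k)\vect e_j$, and zero otherwise. This gives \eqref{eq_ul}. In the downlink, set $x_j(\vect a)=m^{-K/2}\sum_{\vect c}\zeta^{\vect a\cdot\vect c}w_j[\vect c]$ and $r_k[\boldsymbol\xi]=m^{-K/2}\sum_{\vect a}\zeta^{-\vect a\cdot\boldsymbol\xi}y_k(\vect a)$. The same identity gives \eqref{eq_dl}.
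\end{IEEEproof}

Matching of fading states is the idea behind ergodic alignment \cite{Nazer}. Treating links as shifts and resolving them successively is known from aligned interference neutralization \cite{Gou} and from compute-and-forward \cite{Niesen}. The additional ingredient here is that each position selects its own cluster,
\begin{equation}
\Z(\boldsymbol\xi)=\{j\in[K]:\ \xi_j=0\}.
\end{equation}
We call $\boldsymbol\xi$ \emph{active} if $1\le|\Z(\boldsymbol\xi)|\le t$. Each user $k$ has one data stream $(k,\boldsymbol\xi)$ at every active position, and this stream belongs to $W_{k,\Z(\boldsymbol\xi)}$.

To the pair $(\boldsymbol\xi,g)$ we assign the coordinate $\boldsymbol\xi-g\vect e_j$ of $\mathrm{BS}_j$, for every $j\in\Z(\boldsymbol\xi)$. No coordinate is assigned twice. Indeed, the coordinate $\vect c$ of $\mathrm{BS}_j$ can only belong to the pair in which $g=-c_j$ and $\boldsymbol\xi$ is $\vect c$ with its $j$th entry set to zero.

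For a given active pair $(\boldsymbol\xi,g)$, let $\vect h_k=(\hat H_{jk})_{j\in\Z(\boldsymbol\xi)}$ for $k\in\mathcal G_g$. Sums over $i$ below are restricted to $\mathcal G_g$. Define
\begin{equation}
\vect A_k=\vect I+P\sum_{i>k}\vect h_i\vect h_i^H,\qquad \gamma_{k,\boldsymbol\xi}=P\vect h_k^H\vect A_k^{-1}\vect h_k .
\end{equation}
The determinant identity for rank-one updates gives
\begin{equation}\label{eq_chain}
\sum_{k\in\mathcal G_g}\ln(1+\gamma_{k,\boldsymbol\xi})=\ln\det\Big(\vect I+P\sum_{k\in\mathcal G_g}\vect h_k\vect h_k^H\Big).
\end{equation}

\subsection{Step 2: Uplink Decoding}

\begin{lemma}\label{lem_ul}
Over repeated ideal uplink blocks with base $\hat{\vect H}$, all streams $(k,\boldsymbol\xi)$ can simultaneously have rates arbitrarily close to $\ln(1+\gamma_{k,\boldsymbol\xi})$ per block. Each stream is decoded by $\Z(\boldsymbol\xi)$, and each user has power at most $P$.
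\end{lemma}
\begin{IEEEproof}
Use independent random codebooks with i.i.d.\ $\mathcal{CN}(0,P)$ symbols for $u_k[\boldsymbol\xi]$ at the active positions, and send zero elsewhere. The power constraint holds because the transforms are unitary. For $j\in\Z(\boldsymbol\xi)$, \eqref{eq_ul} gives
\begin{align}
v_j[\boldsymbol\xi-g\vect e_j]={}&\sum_{k\in\mathcal G_g}\hat H_{jk}u_k[\boldsymbol\xi]+z_j[\boldsymbol\xi-g\vect e_j]\notag\\
&+\sum_{k\notin\mathcal G_g}\hat H_{jk}u_k\big[\boldsymbol\xi+(g(k)-g)\vect e_j\big].\label{eq_ul_local}
\end{align}
Every position in the last sum has the cluster $\Z(\boldsymbol\xi)\setminus\{j\}$. If this set is empty, nothing is sent there. Otherwise, $\Z(\boldsymbol\xi)$ has all the observations of that smaller cluster, and can run its decoder.

We therefore decode by induction on the cluster size, and within $(\boldsymbol\xi,g)$ in increasing order of $k$. By a union bound over the finitely many streams, it suffices to analyze each decoder with the earlier codewords subtracted correctly. The observations \eqref{eq_ul_local} then form the vector
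\begin{equation}
\vect v=\sum_{i\ge k}\vect h_iu_i[\boldsymbol\xi]+\vect z .
\end{equation}
Averaged over the other codebooks, this is a memoryless channel for $u=u_k[\boldsymbol\xi]$. For any estimate $\hat u$ computed from $\vect v$, the maximum entropy property of the Gaussian distribution gives
\begin{equation}\label{eq_ul_mi}
I(u;\vect v)\ge h(u)-h(u-\hat u)\ge\ln\frac{P}{\E|u-\hat u|^2}.
\end{equation}
The best linear estimate has the error $P/(1+\gamma_{k,\boldsymbol\xi})$, and the channel coding theorem completes the proof.
\end{IEEEproof}

Although a cluster has to decode streams from all $K$ users, it only needs those that were designed for its subclusters. They cause no rate loss.

\subsection{Step 3: Downlink Encoding}

The downlink reuses the uplink receive filters as beamformers. We need the following form of uplink--downlink duality \cite{VT,VJG}, whose short proof is included.

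\begin{lemma}\label{lem_duality}
Fix an active pair $(\boldsymbol\xi,g)$. Let $\vect b_k$ be the complex conjugate of $\vect A_k^{-1}\vect h_k/\|\vect A_k^{-1}\vect h_k\|$, and let $a_{ik}=|\vect h_i^T\vect b_k|^2$. The positive powers defined recursively by
\begin{equation}\label{eq_power}
p_ka_{kk}=\gamma_{k,\boldsymbol\xi}\Big(1+\sum_{i<k}p_ia_{ki}\Big),\qquad k\in\mathcal G_g,
\end{equation}
satisfy $\sum_{k\in\mathcal G_g}p_k=s_gP$.
\end{lemma}
\begin{IEEEproof}
The definition of $\vect b_k$ gives $a_{kk}>0$ and $Pa_{kk}=\gamma_{k,\boldsymbol\xi}(1+P\sum_{i>k}a_{ik})$. Together with \eqref{eq_power}, this yields
\begin{equation*}
p_k\Big(1+P\sum_{i>k}a_{ik}\Big)=P\Big(1+\sum_{i<k}p_ia_{ki}\Big).
\end{equation*}
After summation over $k$, the two double sums are equal and cancel.
\end{IEEEproof}

Known interference is removed by dirty paper coding \cite{Costa}, in the dithered lattice form of \cite{ESZ}. We use one fact from \cite{ZF}. There are lattices $\Lambda\subset\mathbb C^D$ such that a uniform vector $\vect d$ on the Voronoi cell $\mathcal V$ has $\E\|\vect d\|^2=D$, and
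\begin{equation}
\epsilon_D=\ln(\pi e)-\tfrac1D\ln\mathrm{vol}(\mathcal V)\to0\quad\text{as }D\to\infty .
\end{equation}

\begin{lemma}\label{lem_dl}
The rates of Lemma~\ref{lem_ul} are also achievable over repeated ideal downlink blocks. The signal of $\mathrm{BS}_j$ depends only on streams with $j\in\Z(\boldsymbol\xi)$. For an active pair $(\boldsymbol\xi,g)$ with $j\in\Z(\boldsymbol\xi)$, its expected energy per block is $\sum_{k\in\mathcal G_g}p_k|b_{k,j}|^2$.
\end{lemma}
\begin{IEEEproof}
Combine $D$ blocks, so that every signal is a vector in $\mathbb C^D$. For each active pair, transmit
\begin{equation}
w_j[\boldsymbol\xi-g\vect e_j]=\sum_{k\in\mathcal G_g}\sqrt{p_k}\,b_{k,j}\,\vect d_{k,\boldsymbol\xi},\qquad j\in\Z(\boldsymbol\xi),
\end{equation}
where the vectors $\vect d_{k,\boldsymbol\xi}$ are defined below. All other coordinates are zero. With $\beta=\sqrt{p_k}\,\vect h_k^T\vect b_k$, we can write \eqref{eq_dl} as $r_k[\boldsymbol\xi]=\beta(\vect d_{k,\boldsymbol\xi}+\vect s+\boldsymbol\nu)$, where
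\begin{align}
\beta\vect s&=\sum_{i>k}\sqrt{p_i}\,\vect h_k^T\vect b_i\,\vect d_{i,\boldsymbol\xi}+\!\sum_{j\notin\Z(\boldsymbol\xi)}\!\hat H_{jk}w_j[\boldsymbol\xi-g(k)\vect e_j],\label{eq_known}\\
\beta\boldsymbol\nu&=\sum_{i<k}\sqrt{p_i}\,\vect h_k^T\vect b_i\,\vect d_{i,\boldsymbol\xi}+z_k[\boldsymbol\xi].
\end{align}
Term $j$ in the last sum of \eqref{eq_known} is sent for a position with the cluster $\Z(\boldsymbol\xi)\cup\{j\}$. It vanishes if $|\Z(\boldsymbol\xi)|=t$.

Encode in decreasing order of the cluster size, and within $(\boldsymbol\xi,g)$ in decreasing order of $k$. Then $\vect s$ is available when stream $(k,\boldsymbol\xi)$ is encoded. Let $\gamma=\gamma_{k,\boldsymbol\xi}$ and $\alpha=\gamma/(1+\gamma)$, and set
\begin{equation}
\vect d_{k,\boldsymbol\xi}=[\vect V-\alpha\vect s+\vect U]\bmod\Lambda .
\end{equation}
Here $\vect V\in\mathcal V$ is the code symbol of the stream, and $\vect U$ is an independent shared dither that is uniform on $\mathcal V$. By induction, $\vect d_{k,\boldsymbol\xi}$ depends only on the data of clusters that contain $\Z(\boldsymbol\xi)$. Every base station in $\Z(\boldsymbol\xi)$ belongs to all of these clusters, so it can compute $\vect d_{k,\boldsymbol\xi}$.

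Because of the dithers, the vectors $\vect d_{k,\boldsymbol\xi}$ are i.i.d.\ uniform on $\mathcal V$, have zero mean, and are independent of all code symbols. This gives the stated energies, and \eqref{eq_power} gives $\E\|\boldsymbol\nu\|^2=D/\gamma$. The user computes
\begin{equation}
\hat{\vect V}=[\alpha r_k[\boldsymbol\xi]/\beta-\vect U]\bmod\Lambda=[\vect V+\boldsymbol\eta]\bmod\Lambda,
\end{equation}
where $\boldsymbol\eta=\alpha\boldsymbol\nu-(1-\alpha)\vect d_{k,\boldsymbol\xi}$. This is a memoryless additive channel modulo $\Lambda$. Reduction modulo $\Lambda$ does not increase the norm, so a uniform input gives
\begin{equation}\label{eq_dl_mi}
\frac1DI(\vect V;\hat{\vect V})\ge-\ln\frac{\E\|\boldsymbol\eta\|^2}{D}-\epsilon_D .
\end{equation}
Finally, $\E\|\boldsymbol\eta\|^2/D=\alpha^2/\gamma+(1-\alpha)^2=1/(1+\gamma)$. Apply the channel coding theorem and let $D\to\infty$.
\end{IEEEproof}

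\subsection{The Resulting Rate}

For a uniformly chosen position, the cluster size $|\Z(\boldsymbol\xi)|$ is binomial. Averaging \eqref{eq_chain} over the positions and the fading leads to the main result of this section.

\begin{theorem}\label{th_rate}
Let $m\ge1$, let $s_0,\ldots,s_{m-1}$ be nonnegative integers with sum $K$, and let $L\sim\mathrm{Bin}(K,1/m)$. Then
\begin{equation}\label{eq_rate}
\min(\CU,\CD)\ge\frac1K\,\E\Big[1\{L\le t\}\sum_{g}F(L,s_g)\Big].
\end{equation}
The rate of $W_{k,\mathcal T}$ can be taken to depend only on $|\mathcal T|$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_rate}.
\end{IEEEproof}

No out-of-cluster interference appears in \eqref{eq_rate}. With equal groups, each group has about $K/m$ users, and its cluster has $K/m$ base stations on average. The network therefore behaves like $m$ isolated clusters whose sizes fluctuate.

\begin{example}
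Consider phase fading with $t=2$, $m=K$, and one user per group. Then $F(l,1)=\ln(1+lP)$, and as $K\to\infty$ the rate \eqref{eq_rate} tends to
\begin{equation*}
\frac1e\ln(1+P)+\frac1{2e}\ln(1+2P).
\end{equation*}
The pre-log is $3/(2e)>0.55$. For unsplit downlink messages, $t=2$ gives a limiting pre-log of exactly $1/2$ \cite{ElGamal}. Splitting thus changes the answer already for pairs of base stations.
\end{example}

\section{Capacity Bounds}

We now evaluate Theorem~\ref{th_rate} and compare it with upper bounds. For $t\ge2$, choose
\begin{equation}\label{eq_parameters}
\theta=\sqrt{\frac{\ln t}{t}},\qquad m=\Big\lceil\frac{K}{t(1-\theta)}\Big\rceil,\qquad\lambda=\frac Km,
\end{equation}
and let the group sizes differ by at most one. Then $s_g\le\lceil\lambda\rceil\le t$ and
\begin{equation}\label{eq_lambda}
\frac{t(1-\theta)}{1+t/K}\le\lambda\le t(1-\theta).
\end{equation}
If $B$ is binomial with mean at most $t(1-\theta)$, the Chernoff bound gives
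\begin{equation}\label{eq_tail}
\Pr(B\ge t)\le e^{t(\theta+\ln(1-\theta))}\le e^{-t\theta^2/2}=t^{-1/2}.
\end{equation}
For every integer $r\ge\lceil\lambda\rceil$, Theorem~\ref{th_rate} and Lemma~\ref{lem_concave} imply
\begin{equation}\label{eq_master}
\min(\CU,\CD)\ge c_r\,\E\big[1\{L\le t\}\min(1,L/r)\big].
\end{equation}

\subsection{Comparison With Isolated Clusters}

\begin{theorem}\label{th_isolated}
For all $K\ge t\ge2$ and $P>0$,
\begin{equation}
\min(\CU,\CD)\ge\frac{\big(1-\sqrt{\ln t/t}\big)\big(1-1/\sqrt t\big)}{1+t/K}\;c_t .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Take $r=t$ in \eqref{eq_master}. With $B\sim\mathrm{Bin}(K-1,1/m)$, we have $\E[L\,1\{L\le t\}]=\lambda\Pr(B\le t-1)$. The claim follows from \eqref{eq_lambda} and \eqref{eq_tail}.
\end{IEEEproof}

The factor in front of $c_t$ depends neither on the SNR nor on the fading distribution, and it improves as the network grows. By comparison, applying the sign-flipping construction of \cite{Nazer} to disjoint clusters gives one half of $c_t$, evaluated at the SNR $2P$.

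\subsection{Capacity Under Phase Fading}

We first make the benchmark explicit.

\begin{lemma}\label{lem_benchmark}
Under phase fading,
\begin{equation*}
c_r\ge\Big(1-\frac1{\sqrt r}\Big)\big(\ln(1+rP)-1\big)\quad\text{and}\quad c_r\ge rP-(rP)^2 .
\end{equation*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app_benchmark}.
\end{IEEEproof}

\begin{theorem}\label{th_capacity}
Under phase fading, for all $K\ge t$ and $P>0$,
\begin{equation}\label{eq_upper}
\CU\le\ln(1+tP),\qquad \CD\le\ln(1+KP).
\end{equation}
If $t>25$, then also
\begin{equation}\label{eq_lower}
\min(\CU,\CD)\ge\Big(1-\frac5{\sqrt t}\Big)\big(\ln(1+tP)-\Delta\big),
\end{equation}
where $\Delta=1+\ln(1+t/K)+2\sqrt{\ln t/t}$.
\end{theorem}
\begin{IEEEproof}
For the uplink converse, fix $k$ and reveal the messages of all other users. After subtracting their signals and undoing the phase, $\mathrm{BS}_j$ observes $x_k+\tilde z_j$ with i.i.d.\ $\mathcal{CN}(0,1)$ noise. For a cluster $\mathcal T$, the average of these observations is a sufficient statistic, and its noise variance is $1/|\mathcal T|\ge1/t$.

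Consider one virtual receiver that observes $x_k$ in Gaussian noise of variance $1/t$, and knows the fading, the shared randomness, and the revealed messages. It can simulate the observations of any single cluster. It can therefore decode each $W_{k,\mathcal T}$ with the same error probability as the cluster $\mathcal T$. The number of parts does not depend on the code length, so it decodes the whole message of $\mathrm{MS}_k$ with vanishing error probability. Hence $\CU\le\ln(1+tP)$.

For the downlink converse, we use the noise correlation argument of \cite{Sato}. The error probability of each user depends only on its own marginal channel. We may thus replace the noise vector by $\vect H^T\vect z'/\sqrt K$ with $\vect z'\sim\mathcal{CN}(\vect 0,\vect I)$, since every entry of this vector is $\mathcal{CN}(0,1)$ given $\vect H$. All outputs are then functions of $\vect H$ and $\vect x+\vect z'/\sqrt K$. The sum rate is consequently at most $K\ln(1+KP)$.

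For the lower bound, take $r=\lceil\lambda\rceil$. Since $t>25$, we have $\theta\le1/2$, and \eqref{eq_lambda} gives $t/4\le r\le t$. The variance of $L$ is at most $\lambda\le r$, so
\begin{equation*}
\E(r-L)^+\le1+\tfrac12\E|L-\lambda|\le1+\tfrac12\sqrt r .
\end{equation*}
Together with \eqref{eq_tail}, this shows that the expectation in \eqref{eq_master} is at least
\begin{equation*}
1-\frac1r-\frac1{2\sqrt r}-\frac1{\sqrt t}\ge1-\frac2{\sqrt t}-\frac4t .
\end{equation*}
Multiplication by $1-1/\sqrt r\ge1-2/\sqrt t$ leaves at least $1-5/\sqrt t$. Furthermore, $\ln(1+rP)\ge\ln(1+tP)-\ln(t/r)$, and \eqref{eq_lambda} gives
\begin{equation*}
\ln(t/r)\le\ln(1+t/K)-\ln(1-\theta)\le\ln(1+t/K)+2\theta .
\end{equation*}
Lemma~\ref{lem_benchmark} and \eqref{eq_master} now prove \eqref{eq_lower} when its right-hand side is positive. Otherwise, the bound is trivial.
\end{IEEEproof}

The uplink bound $\ln(1+tP)$ is the rate of a user who is alone in the network and is received by $t$ base stations. The theorem says that all $K$ users can come close to this rate at the same time.

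\begin{corollary}\label{cor}
Consider phase fading and let $t\to\infty$, with arbitrary $K=K(t)\ge t$ and $P=P(t)$.
\begin{itemize}
\item If $P$ is fixed, then $0\le\ln(1+tP)-\CU\le1+\ln(1+t/K)+o(1)$.
\item If $tP\to\infty$, or if $tP\to0$ and $t/K\to0$, then $\CU/\ln(1+tP)\to1$.
\item If $P$ is fixed and $t/K\to\mu>0$, then $0\le\ln(1+KP)-\CD\le1+\ln(1+1/\mu)+o(1)$.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
For fixed $P$, we have $\ln(1+tP)/\sqrt t\to0$. The first and third items then follow from Theorem~\ref{th_capacity}, using $\ln(1+KP)\le\ln(1+tP)+\ln(K/t)$ for the third. The case $tP\to\infty$ follows from the same theorem because $\Delta$ is bounded. The case $tP\to0$ follows from \eqref{eq_upper}, Theorem~\ref{th_isolated}, and the second bound in Lemma~\ref{lem_benchmark}.
\end{IEEEproof}

The first item determines how the uplink capacity scales with the cluster size. It is $\ln t+O(1)$ at any fixed SNR, however large the network is. The third item gives a constant-gap result at fixed SNR for transmitters that cache a fixed fraction $\mu$ of the library. In contrast to the pre-log results in \cite{MAN,Xu,Sengupta,Girgis}, it does not require the SNR to grow while $K$ is held fixed.

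\subsection{Necessity of a Multiplicative Loss}

The factor in \eqref{eq_lower} cannot be replaced by one. The next argument adapts the signal reconstruction bounds of \cite{Annapureddy,Sengupta} to our uplink.

\begin{theorem}\label{th_prelog}
Under phase fading, for every $t\ge2$,
\begin{equation}
\limsup_{K\to\infty}\,\limsup_{P\to\infty}\frac{\CU}{\ln P}\le\frac{1}{1+1/(et)} .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Choose a set $\mathcal S$ of base stations and a set $\mathcal A$ of users, both of size $s$ with $t\le s<K$. Let $\mathsf W_{\mathcal A}$ contain all parts of the users in $\mathcal A$. Let $\mathsf W_1$ contain the parts $W_{k,\mathcal T}$ with $k\notin\mathcal A$ and $\mathcal T\subseteq\mathcal S$. Condition throughout on the remaining parts, the fading, and the shared randomness.

For code length $n$, Fano's inequality gives
\begin{align*}
H(\mathsf W_1,\mathsf W_{\mathcal A})\le{}&I(\mathsf W_1,\mathsf W_{\mathcal A};\vect y_{\mathcal S}^n)\\
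&+I(\mathsf W_{\mathcal A};\vect y_{\mathcal S^c}^n\,|\,\vect y_{\mathcal S}^n,\mathsf W_1)+o(n).
\end{align*}
The first term is at most $ns\ln(1+KP)$, because the users transmit independently. In the second term, all signals from users outside $\mathcal A$ are known. With $\vect M=\vect H_{\mathcal S^c,\mathcal A}\vect H_{\mathcal S,\mathcal A}^{-1}$, the vector $\vect y_{\mathcal S^c}$ is thus known up to $\vect z_{\mathcal S^c}-\vect M\vect z_{\mathcal S}$. The second term is therefore at most $n\,\E\ln\det(\vect I+\vect M\vect M^H)$. This expectation does not depend on $P$. It is finite because the log-modulus of a nonzero polynomial is integrable on the torus.

Now average over independent uniform choices of $\mathcal S$ and $\mathcal A$. Each cluster lies in $\mathcal S$ with probability at least $\kappa=\binom st/\binom Kt$. Hence
\begin{equation*}
\big(s+(K-s)\kappa\big)\CU\le s\ln(1+KP)+O(1)
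\end{equation*}
as $P\to\infty$. For $s=\lceil(1-1/t)K\rceil$ and $K\to\infty$, the ratio $(K-s)\kappa/s$ tends to $\frac1t(1-\frac1t)^{t-1}\ge\frac1{et}$.
\end{IEEEproof}

\section{Conclusion}

We studied dense fading networks in which each part of a message is handled by at most $t$ base stations. By letting the Fourier position select the cluster, we arranged that a cluster only interacts with clusters that it contains or is contained in. This gives nearly the rate of isolated clusters in both link directions, at every SNR. Under phase fading and at fixed SNR, it determines the uplink capacity per user as $\ln(1+tP)$ within one nat, asymptotically as $t$ and $K/t$ grow.

The characterization is not exact. We have not closed the one-nat gap, and our bounds place the multiplicative uplink loss only between the orders $1/t$ and $1/\sqrt t$. In the downlink, the converse is within a constant only when $t$ is proportional to $K$. Message splitting is essential to the strategy, so the question in \cite{ElGamal} about unsplit messages is not answered. Finally, like ergodic alignment, the strategy needs global CSI and a delay that is exponential in the number of links. It therefore does not contradict the saturation that arises with limited CSI \cite{Lozano}.

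\appendices

\section{Proof of Theorem~\ref{th_rate}}\label{app_rate}

\emph{Quantization.} Fix $\rho>1$ and a multiple $q$ of $m$. Partition the annulus $1/\rho\le|h|\le\rho$ into cells, each being the product of an amplitude interval of length at most $1/q$ and one of $q$ equal phase arcs. Choose a representative in each cell such that multiplication by $\zeta$ permutes the representatives. The quantization error is at most $\delta=(1+2\pi\rho)/q$.

Slots in which some coefficient lies outside the annulus are not used. Every other slot has a quantized matrix $\hat{\vect H}$, which occurs with probability $p(\hat{\vect H})$. The function $p$ is invariant under \eqref{eq_orbit} and under row permutations.

\emph{Formation of blocks.} Fix $\varepsilon>0$. For code length $n$, let
\begin{equation*}
n(\hat{\vect H})=\big\lfloor(1-\varepsilon)\,n\,p(\hat{\vect H})\,m^{-K}\big\rfloor .
\end{equation*}
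Deal the first $m^Kn(\hat{\vect H})$ occurrences of each quantized matrix into $m^K$ equal batches, indexed by $\vect a$. Give batch $\vect a$ of $\hat{\vect H}^{(\vect a)}$ to the base $\hat{\vect H}$. For fixed $\vect a$, the map \eqref{eq_orbit} is a bijection, so no batch is used twice.

By the law of large numbers, all batches are filled with probability tending to one, and we declare an error otherwise. Each base then has $n(\hat{\vect H})$ blocks. Given the quantized matrices, the true channels in the blocks of a base are i.i.d.\ from block to block. The transmitted signals for a base depend only on that base, the messages, and the shared randomness. They can be computed in advance, so only current CSI is needed to send them.

\emph{Effect of the quantization error.} For each base, use the filters and precoders of Lemmas~\ref{lem_ul} and \ref{lem_dl}. The true block differs from the ideal block by a linear map of operator norm at most $K\delta$. The total expected input energy per block is at most $Km^KP$, where we use Lemma~\ref{lem_duality} in the downlink. Each transformed output thus contains an extra term whose mean square is at most $K^3m^KP\delta^2$.

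The bounds \eqref{eq_ul_mi} and \eqref{eq_dl_mi} remain valid when this term is included in the error. In the downlink, the term is independent of the code symbols because of the dithers. The uplink filters, $1/|\beta|$, and $\gamma_{k,\boldsymbol\xi}$ are continuous functions on the compact set of matrices with entries in the annulus. They are therefore bounded independently of $q$. It follows that each stream loses at most $O(\delta)$ in rate, uniformly in the base, for fixed $K$, $m$, $P$, and $\rho$.

\emph{Power.} The uplink constraint holds for every base. In the downlink, the construction in Lemma~\ref{lem_duality} commutes with permutations of the base stations in a cluster, and $p$ is invariant under these permutations. After averaging over the bases, each member of $\Z(\boldsymbol\xi)$ therefore spends at most $s_gP/|\Z(\boldsymbol\xi)|$ on the pair $(\boldsymbol\xi,g)$. The power of $\mathrm{BS}_j$ is at most
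\begin{equation*}
\frac1{m^K}\sum_{\boldsymbol\xi\text{ active}:\ j\in\Z(\boldsymbol\xi)}\frac{KP}{|\Z(\boldsymbol\xi)|}=P\Pr(1\le L\le t)\le P .
\end{equation*}
The equality holds because the left-hand side is the same for all $j$, and its sum over $j$ is $KP\Pr(1\le L\le t)$.

\emph{Rate.} By \eqref{eq_chain}, the sum rate per slot can be made arbitrarily close to
\begin{equation*}
\frac{1-\varepsilon}{m^K}\sum_{\hat{\vect H}}p(\hat{\vect H})\!\sum_{\boldsymbol\xi\text{ active}}\sum_g\ln\det\Big(\vect I+P\!\sum_{k\in\mathcal G_g}\!\vect h_k\vect h_k^H\Big)-O(\delta).
\end{equation*}
Let $\varepsilon\to0$ and $q\to\infty$, using uniform continuity on the annulus. Then let $\rho\to\infty$, using monotone convergence. The limit is
\begin{equation*}
\frac1{m^K}\sum_{\boldsymbol\xi\text{ active}}\sum_gF(|\Z(\boldsymbol\xi)|,s_g),
\end{equation*}
which is $K$ times the right-hand side of \eqref{eq_rate}. The contribution of a cluster $\mathcal T$ depends only on $|\mathcal T|$. Time sharing over the $K$ cyclic relabelings of the users divides each contribution equally among them. This completes the proof.

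\section{Proof of Lemma~\ref{lem_benchmark}}\label{app_benchmark}

Let $\phi(x)=\ln(1+Px)$, and let $\vect g_1,\ldots,\vect g_r$ be the columns of the $r\times r$ matrix $\vect G$. Choose an orthogonal projector $\boldsymbol\Pi_i$ of rank $i$ that annihilates $\vect g_{i+1},\ldots,\vect g_r$ and depends only on these columns. Then $(\vect I+P\sum_{i'>i}\vect g_{i'}\vect g_{i'}^H)^{-1}\succeq\boldsymbol\Pi_i$. As in \eqref{eq_chain}, we obtain
\begin{equation*}
F(r,r)\ge\sum_{i=1}^r\E\,\phi(X_i),\qquad X_i=\vect g_i^H\boldsymbol\Pi_i\vect g_i .
\end{equation*}
Given $\boldsymbol\Pi_i$, the variable $X_i$ has mean $i$ and variance $\sum_{a\ne b}|(\boldsymbol\Pi_i)_{ab}|^2\le i$. Hence $\E(i-X_i)^+\le\sqrt i/2$. Since $\phi(x)\ge\phi(i)\min(1,x/i)$, it follows that
\begin{equation*}
\E\,\phi(X_i)\ge\phi(i)\Big(1-\frac1{2\sqrt i}\Big).
\end{equation*}
Both factors increase with $i$. Chebyshev's sum inequality and $\sum_{i\le r}1/(2\sqrt i)\le\sqrt r$ give
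\begin{equation*}
c_r\ge\Big(1-\frac1{\sqrt r}\Big)\frac1r\sum_{i=1}^r\phi(i).
\end{equation*}
The first bound now follows from $\phi(i)\ge\phi(r)+\ln(i/r)$ and $r!\ge(r/e)^r$.

For the second bound, apply $\ln(1+x)\ge x-x^2/2$ to the eigenvalues of $P\vect G\vect G^H$, and use $\mathrm{tr}(\vect G\vect G^H)=r^2$ and $\E\,\mathrm{tr}\big((\vect G\vect G^H)^2\big)=2r^3-r^2$.

\begin{thebibliography}{99}

\bibitem{Gesbert} D.~Gesbert, S.~Hanly, H.~Huang, S.~Shamai, O.~Simeone, and W.~Yu, ``Multi-cell MIMO cooperative networks: A new look at interference,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~28, no.~9, 2010.

\bibitem{Lozano} A.~Lozano, R.~W. Heath, and J.~G. Andrews, ``Fundamental limits of cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, 2013.

\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

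\bibitem{Nazer} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012.

\bibitem{Jafar} S.~A. Jafar, ``The ergodic capacity of phase-fading interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~12, 2011.

\bibitem{Annapureddy} V.~S. Annapureddy, A.~El~Gamal, and V.~V. Veeravalli, ``Degrees of freedom of interference channels with CoMP transmission and reception,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~9, 2012.

\bibitem{ElGamal} A.~El~Gamal, V.~S. Annapureddy, and V.~V. Veeravalli, ``Interference channels with coordinated multipoint transmission: Degrees of freedom, message assignment, and fractional reuse,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~6, 2014.

\bibitem{MAN} M.~A. Maddah-Ali and U.~Niesen, ``Cache-aided interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~3, 2018.

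\bibitem{Naderializadeh} N.~Naderializadeh, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Fundamental limits of cache-aided interference management,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~5, 2017.

\bibitem{Xu} F.~Xu, M.~Tao, and K.~Liu, ``Fundamental tradeoff between storage and latency in cache-aided wireless interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~11, 2017.

\bibitem{Sengupta} A.~Sengupta, R.~Tandon, and O.~Simeone, ``Fog-aided wireless networks for content delivery: Fundamental latency tradeoffs,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, 2017.

\bibitem{Girgis} A.~M. Girgis, O.~Ercetin, M.~Nafie, and T.~ElBatt, ``Degrees of freedom of interference networks with transmitter-side caches,'' arXiv:1712.05957, 2017.

\bibitem{CJX} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and the degrees of freedom of wireless X networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~9, 2009.

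\bibitem{Gou} T.~Gou, S.~A. Jafar, C.~Wang, S.-W. Jeon, and S.-Y. Chung, ``Aligned interference neutralization and the degrees of freedom of the $2\times2\times2$ interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012.

\bibitem{Niesen} U.~Niesen and P.~Whiting, ``The degrees of freedom of compute-and-forward,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~8, 2012.

\bibitem{VT} P.~Viswanath and D.~N.~C. Tse, ``Sum capacity of the vector Gaussian broadcast channel and uplink--downlink duality,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~8, 2003.

\bibitem{VJG} S.~Vishwanath, N.~Jindal, and A.~Goldsmith, ``Duality, achievable rates, and sum-rate capacity of Gaussian MIMO broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.

\bibitem{Costa} M.~H.~M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, 1983.

\bibitem{ESZ} U.~Erez, S.~Shamai, and R.~Zamir, ``Capacity and lattice strategies for canceling known interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~11, 2005.

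\bibitem{ZF} R.~Zamir and M.~Feder, ``On lattice quantization noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~4, 1996.

\bibitem{Sato} H.~Sato, ``An outer bound to the capacity region of broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\end{thebibliography}

\end{document}
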